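\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LL}{\mathbf{L}^*}

\begin{document}

\noindent
{\large\bf Lie Resolvents and Cyclic Permutations}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Let $V$ be a finite-dimensional module for a group $G$ over
a field of characteristic $p>0$. The classes of the Lie powers of $V$ in
the Green ring are governed by linear maps $\Phi^r$, the Lie resolvents.
Bryant and Schocker proved that $\Phi^{p^mk}=\Phi^{p^m}\circ\Phi^k$ when
$p\nmid k$, together with a Witt polynomial identity for the modules in
their decomposition of Lie powers. We give a short proof of both statements.
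A cyclic group of prime order $\ell\neq p$ permutes $\ell$ copies of $V$.
Lazard elimination and averaging over this group give an identity in the
Green ring, and the factorisation follows on taking a trace. The argument
uses neither the decomposition of Lie powers nor any representation theory
of symmetric or general linear groups.

\medskip
\noindent
{\bf Keywords:} free Lie algebra, Lie resolvent, Green ring, Lazard
elimination

\smallskip
\noindent
{\bf Mathematics Subject Classification (2020):} 17B01, 20C07, 20C20

\section{Introduction}

Throughout, $F$ denotes a field and $G$ an arbitrary group. A
finite-dimensional $FG$-module $V$ generates a tensor algebra $T(V)$ and,
inside it, a free Lie algebra $L(V)$. The component of $L(V)$ of degree $r$
is the Lie power $L^r(V)$. Bryant [4] showed that there are linear maps
$\Phi^1,\Phi^2,\dots$ on the Green ring $R_{FG}$, the Lie resolvents, such
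that
\[
rL^r(V)=\sum_{d\mid r}\Phi^d(V^{r/d})
\]
for all $V$ and $r$. The problem of finding all Lie powers up to isomorphism
is therefore the problem of finding these maps.

Suppose that $F$ has characteristic $p>0$ and that $p\nmid k$. The
Factorisation Theorem of Bryant and Schocker [8, Theorem 4.2] has two parts.
The first is the identity $\Phi^{p^mk}=\Phi^{p^m}\circ\Phi^k$, which had been
conjectured by Bryant [5] and established for $m=1$ by Erdmann and
Schocker [9]. The second concerns the modules $B_r$ of the Decomposition
Theorem [7, Theorem 4.4], which satisfy
\begin{equation}\label{dec}
L^{p^mk}(V)=\sum_{j=0}^{m}L^{p^{m-j}}(B_{p^jk})\qquad(m\geq0)
\end{equation}
in $R_{FG}$. It says that the $m$th Witt polynomial in $B_k,B_{pk},\dots$
is equal to $L^k(V^{p^m})$.

The proof in [8] rests on the Decomposition Theorem, which in turn depends
on the modular descent algebra, a filtration of tensor powers and Schur
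algebras. It then passes to general linear groups and compares the
characters of tilting modules. Later, Li, Lei and Wu [10] obtained
decompositions of Lie powers from natural coalgebra splittings of $T(V)$,
and Bryant and Johnson [6] used Witt vectors to describe the $B_r$ further.
Here we prove the Factorisation Theorem without any of this material. We
quote only the theorems of Krull--Schmidt and Poincar\'e--Birkhoff--Witt
and Lazard's Elimination Theorem. Equations \eqref{dec} serve solely to
define the elements $B_r$ in the statement.

In \S2 we construct the Lie resolvents and a logarithm-like function $\LL$
which takes $T(V)$ to $L(V)$. The results and the method of that section are
due to Bryant [3, 4]. We include the short proof for completeness.

The new step is in \S3. Take $\ell$ copies of $V$, where $\ell$ is a prime
other than $p$, and let a cyclic group permute them. We show that $\LL$
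takes $T(V)\otimes\cdots\otimes T(V)$ to $L(V)\oplus\cdots\oplus L(V)$ even
when this action is taken into account. We also describe the trace of a
cyclic permutation with values in the Green ring, a device which Benson [1]
used to define Adams operations.

In \S4 we take the trace of this identity. The direct sum has trace zero,
and the resulting equation removes one factor $\ell$ from the index of a Lie
resolvent. Both parts of the Factorisation Theorem follow by induction.

\section{Lie powers and Lie resolvents}

The Green ring $R_{FG}$ is spanned by the isomorphism classes of
finite-dimensional $FG$-modules, with operations induced by $\oplus$ and
$\otimes$. We use the same letter for a module and its class. By the
Krull--Schmidt Theorem the indecomposable modules form a $\mathbb Z$-basis,
so $R_{FG}$ embeds in $\Gamma_{FG}=\mathbb C\otimes_{\mathbb Z}R_{FG}$.

By a graded module we mean a direct sum $W=\bigoplus_{n\geq0}W_n$ of
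finite-dimensional modules. We put $h(W)=\sum_n W_nt^n\in\Gamma_{FG}[[t]]$,
and call $W$ positive if $W_0=0$. If $W$ is positive then $T(W)$ and $L(W)$
are graded by total degree, and $h(T(W))=(1-h(W))^{-1}$. An ungraded module
is placed in degree $1$.

We need Lazard's theorem [2, Chapter II, \S2.9, Proposition 10] in the
following form. Lie products are left-normed, and the maps involved visibly
respect both the grading and the group action.

\begin{lemma}[Elimination]\label{elim}
Let $U$ and $W$ be positive graded $FG$-modules. The map
$w\otimes u_1\cdots u_r\mapsto[w,u_1,\dots,u_r]$ is an isomorphism from
$W\otimes T(U)$ onto the submodule
\[
W\wr U=W\oplus[W,U]\oplus[W,U,U]\oplus\cdots
\]
of $L(U\oplus W)$. This submodule freely generates a Lie subalgebra, and
\[
L(U\oplus W)=L(U)\oplus L(W\wr U).
\]
\end{lemma}

Define $\mathbb Z$-linear maps $\Phi^r:R_{FG}\to R_{FG}$, by recursion on
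$r$, by requiring that
\begin{equation}\label{res}
rL^r(V)=\sum_{d\mid r}\Phi^d(V^{r/d})
\end{equation}
for every \emph{indecomposable} module $V$. In particular $\Phi^1$ is the
identity. Extend these maps linearly to $\Gamma_{FG}$. For a power series
$f\in\Gamma_{FG}[[t]]$ with constant term $1$, set
\begin{equation}\label{Lstar}
\LL(f)=\sum_{n\geq1}\frac{t^n}{n}\sum_{d\mid n}\Phi^d(f_{n/d}),
\qquad\text{where}\quad \log f=\sum_{n\geq1}f_n\frac{t^n}{n}.
\end{equation}
Since the $\Phi^d$ are linear, $\LL(fg)=\LL(f)+\LL(g)$.

\begin{lemma}[Bryant]\label{log}
If $W$ is a positive graded $FG$-module then
\[
h(L(W))=\LL\bigl(h(T(W))\bigr).
\]
\end{lemma}

\begin{proof}
Write $\delta(W)$ for the difference of the two sides. Suppose first that
$U$ is an indecomposable module placed in degree $j$. For $f=(1-Ut^j)^{-1}$
we have $f_{ij}=jU^i$, and $f_n=0$ when $j\nmid n$. So $\delta(U)=0$ by
\eqref{res}.

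Now let $W_j$ be the lowest non-zero component of $W$, and write
$W=U\oplus W'$ with $U$ an indecomposable summand of $W_j$. Since
$h(W'\wr U)=h(W')(1-h(U))^{-1}$, we have
\[
1-h(W)=\bigl(1-h(U)\bigr)\bigl(1-h(W'\wr U)\bigr).
\]
Together with Lemma \ref{elim}, this gives
$\delta(W)=\delta(U)+\delta(W'\wr U)=\delta(W'\wr U)$. The module $W'\wr U$
is zero in degrees below $j$ and has smaller dimension than $W$ in degree
$j$. Given $n$, finitely many such steps therefore replace $W$ by a module
which is zero in all degrees below $n$, without changing $\delta(W)$. Hence
$t^n$ divides $\delta(W)$ for every $n$, and $\delta(W)=0$.
\end{proof}

Taking $W=V$ shows that \eqref{res} holds for every finite-dimensional
module $V$. M\"obius inversion then gives
\begin{equation}\label{moeb}
\Phi^r(V)=\sum_{d\mid r}\mu(r/d)\,d\,L^d(V^{r/d}).
\end{equation}
Thus the $\Phi^r$ are the Lie resolvents of [4] and [8].

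\section{Cyclic permutations}

In this section $\ell$ is a prime different from the characteristic of $F$,
and $F$ is assumed to contain a primitive $\ell$th root of unity. Let
$C=\langle c\rangle$ have order $\ell$ and put $H=G\times C$. The results of
\S2 apply to $H$ as well as to $G$.

Fix an isomorphism $\omega\mapsto\hat\omega$ from the group of $\ell$th
roots of unity in $F$ to that in $\mathbb C$. Let $x\in C$. A
finite-dimensional $FH$-module $M$ is the direct sum of the eigenspaces
$M_\omega$ of $x$. We regard these as $FG$-modules and define the
\emph{trace} of $x$ on $M$ to be
\[
\tau_x(M)=\sum_\omega\hat\omega\,M_\omega\in\Gamma_{FG}.
\]
Eigenvalues multiply in a tensor product, so this defines an algebra
homomorphism $\tau_x:\Gamma_{FH}\to\Gamma_{FG}$. We apply it to power series
coefficient by coefficient. Note that $\tau_1$ is restriction to $G$.

\begin{lemma}\label{trace}
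Let $x\in C$.

{\rm(i)} For every $r\geq1$ we have $\tau_x\circ\Phi^r=\Phi^r\circ\tau_{x^r}$.

{\rm(ii)} If $x\neq1$ and $M=N\oplus xN\oplus\cdots\oplus x^{\ell-1}N$ for
some $FG$-submodule $N$ of $M$, then $\tau_x(M)=0$.
\end{lemma}

\begin{proof}
(i) By linearity it is enough to consider a module $M$ on which $x$ acts as
a scalar $\omega$. Then $x$ acts as $\omega^r$ on each of the modules
$L^d(M^{r/d})$ in \eqref{moeb}. So both maps send $M$ to
$\hat\omega^r\,\Phi^r(\tau_1(M))$.

(ii) Projection onto $N$ maps each of the $\ell$ eigenspaces of $x$
isomorphically onto $N$, and $\sum_\omega\hat\omega=0$.
\end{proof}

Now let $V_1,\dots,V_\ell$ be copies of a finite-dimensional $FG$-module
$V$, and let $c$ permute them cyclically. We obtain graded $FH$-modules
\begin{align*}
E&=V_1\oplus\cdots\oplus V_\ell,\\
A&=T(V_1)\otimes\cdots\otimes T(V_\ell),\\
D&=L(V_1)\oplus\cdots\oplus L(V_\ell)\subseteq L(E).
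\end{align*}
To compare $A$ with $D$ we use the Lie analogue of the Cartesian subgroup
of a free product of groups.

\begin{proposition}\label{key}
In $\Gamma_{FH}[[t]]$ we have $\LL(h(A))=h(D)$.
\end{proposition}

\begin{proof}
It suffices to find a positive graded $FH$-module $Y$ such that
\begin{equation}\label{Y}
L(E)\cong L(Y)\oplus D\qquad\text{and}\qquad T(E)\cong T(Y)\otimes A
\end{equation}
as graded $FH$-modules. Indeed, Lemma \ref{log} then gives
\[
\LL(h(A))=\LL\bigl(h(T(E))\bigr)-\LL\bigl(h(T(Y))\bigr)
=h(L(E))-h(L(Y))=h(D).
\]

We shall use Maschke's averaging argument twice. If a surjection of graded
$FH$-modules has a degree-preserving right inverse $s$ which commutes with
$G$, then $\ell^{-1}\sum_{x\in C}xsx^{-1}$ is a degree-preserving right
inverse which commutes with $H$.

Let $\pi:T(E)\to A$ be the algebra homomorphism which sends each $V_i$
identically into the $i$th tensor factor. It commutes with $H$ and is
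injective on $D$. Put $K=L(E)\cap\ker\pi$. This is an ideal of $L(E)$ and a
graded $FH$-submodule, and it contains $[V_i,V_j]$ whenever $i\neq j$.

Use Lemma \ref{elim}, for the group $G$, to eliminate $V_1,\dots,V_\ell$ in
turn. After $i$ steps we have
\[
L(E)=L(V_1)\oplus\cdots\oplus L(V_i)\oplus
L(V_{i+1}\oplus\cdots\oplus V_\ell\oplus X_i),
\]
where $X_0=0$ and $X_i$ is a graded $FG$-submodule of $K$. The reason is that
each new generator created by eliminating $V_i$ has the form $[w,v,\dots]$,
with $v\in V_i$ and $w$ in $X_{i-1}$ or in some $V_j$ with $j>i$, and such an
element lies in $K$. Put $X=X_\ell$. Then $L(E)=D\oplus L(X)$ and
$L(X)\subseteq K$. Since $D\cap K=0$, it follows that $K=L(X)$ and
$L(E)=D\oplus K$.

In particular $K=X\oplus[K,K]$, so the map $K\to K/[K,K]$ splits over $G$.
By averaging, $K=Y\oplus[K,K]$ for some graded $FH$-submodule $Y$. Induction
on degree shows that $Y$ generates $K$. Also $Y$ has the same dimension as
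$X$ in each degree, so the surjection $L(Y)\to K=L(X)$ is bijective. This
proves the first isomorphism in \eqref{Y}.

For the second, define $s:A\to T(E)$ by
$s(a_1\otimes\cdots\otimes a_\ell)=a_1\cdots a_\ell$. This is a right inverse
of $\pi$ which commutes with $G$. Apply the Poincar\'e--Birkhoff--Witt
Theorem to $L(E)=L(Y)\oplus L(V_1)\oplus\cdots\oplus L(V_\ell)$. It
identifies $T(Y)$ with the subalgebra of $T(E)$ generated by $Y$, and shows
that
\[
T(Y)\otimes A\longrightarrow T(E),\qquad u\otimes a\longmapsto u\,s(a),
\]
is bijective. As $\pi(Y)=0$, it follows that $\ker\pi=YT(Y)s(A)$. By
averaging, $\pi$ has a right inverse $s'$ which commutes with $H$, and then
$s'(a)-s(a)\in YT(Y)s(A)$ for all $a\in A$. So the $FH$-homomorphism
$u\otimes a\mapsto u\,s'(a)$ differs from the bijection above only by terms
whose $T(Y)$-factor has higher degree than $u$. By triangularity it is
bijective in each degree.
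\end{proof}

It remains to compute the traces on $A$. Put
$\psi(V)=\tau_c(V_1\otimes\cdots\otimes V_\ell)$. This is the value at $V$ of
Benson's operation $\psi^\ell$, but we need none of its theory.

\begin{lemma}\label{ghost}
Write $\log h(A)=\sum_{j\geq1}a_jt^j/j$. For all $j\geq1$ and all $x\in C$
with $x\neq1$,
\[
\tau_1(a_j)=\ell\,V^j\qquad\text{and}\qquad\tau_x(a_{\ell j})=\ell\,\psi(V^j).
\]
\end{lemma}

\begin{proof}
The first formula holds because $\tau_1(h(A))=(1-Vt)^{-\ell}$.

Put $P=V_1\otimes\cdots\otimes V_\ell$. The elements $x$ and $c$ act on $P$
as $\ell$-cycles on the factors, so they are conjugate by a permutation of
the factors, which commutes with $G$. Hence $\tau_x(P)=\psi(V)$. Now $C$
permutes the summands
$V_1^{\otimes n_1}\otimes\cdots\otimes V_\ell^{\otimes n_\ell}$ of $A$. As
$\ell$ is prime, those for which the $n_i$ are not all equal fall into orbits
of length $\ell$. By Lemma \ref{trace}(ii) they contribute nothing to the
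trace. The summand with every $n_i$ equal to $j$ is isomorphic to
$P^{\otimes j}$, by reordering factors. Its trace is therefore $\psi(V)^j$,
and taking $x=c$ shows that $\psi(V^j)=\psi(V)^j$. Thus
$\tau_x(h(A))=(1-\psi(V)t^\ell)^{-1}$, and the second formula follows on
taking logarithms.
\end{proof}

\section{The Factorisation Theorem}

We first remove a single prime from the index. The field $F$ is again
arbitrary.

\begin{proposition}\label{prime}
Let $\ell$ be a prime different from the characteristic of $F$, and let
$n\geq1$. Then
\[
\Phi^{\ell n}=
\begin{cases}
\Phi^n\circ\Phi^\ell&\text{if }\ell\nmid n,\\
0&\text{if }\ell\mid n.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $F'$ be obtained from $F$ by adjoining a primitive $\ell$th root of
unity. Extension of scalars $R_{FG}\to R_{F'G}$ commutes with Lie powers and
tensor powers, and hence with each $\Phi^r$, by \eqref{moeb}. It is
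injective, because following it by restriction of scalars gives
multiplication by $[F':F]$. So we may assume that $F=F'$ and use \S3.

Let $V$ be a finite-dimensional $FG$-module. By Lemma \ref{trace}(ii),
$\tau_c(h(D))=0$. Apply $\tau_c$ to Proposition \ref{key} and take the
coefficient of $t^{\ell n}$. By \eqref{Lstar} and Lemma \ref{trace}(i),
\[
\sum_{d\mid\ell n}\Phi^d\bigl(\tau_{c^d}(a_{\ell n/d})\bigr)=0.
\]
Separate the divisors which are multiples of $\ell$ from the others, insert
the values from Lemma \ref{ghost}, and divide by $\ell$. The result is
\[
\sum_{d\mid n}\Phi^{\ell d}(V^{n/d})
+\sum_{d\mid n,\ \ell\nmid d}\Phi^d\bigl(\psi(V^{n/d})\bigr)=0.
\]
This says that $\sum_{d\mid n}\Theta^d(V^{n/d})=0$, where, for a module $U$,
\[
\Theta^d(U)=
\begin{cases}
\Phi^{\ell d}(U)+\Phi^d(\psi(U))&\text{if }\ell\nmid d,\\
\Phi^{\ell d}(U)&\text{if }\ell\mid d.
\end{cases}
\]
Since this holds for all $n$ and all $V$, induction on $n$ gives
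$\Theta^n(V)=0$ for all $n$ and all $V$. The case $n=1$ reads
$\psi(V)=-\Phi^\ell(V)$. Substituting this into $\Theta^n(V)=0$ proves the
assertion on modules, and these span $R_{FG}$.
\end{proof}

Now suppose that $F$ has characteristic $p>0$. We use \eqref{res} to define
$L^r(B)$ for every $B\in\Gamma_{FG}$. Since $L^1$ is the identity, for each
module $V$ and each $k$ prime to $p$ the equations \eqref{dec} have a unique
solution $B_k,B_{pk},B_{p^2k},\dots$ in $\Gamma_{FG}$. The modules of the
Decomposition Theorem satisfy these equations, so their classes are precisely
the elements $B_r$ just defined.

\begin{theorem}[Factorisation Theorem]\label{main}
Suppose that $F$ has characteristic $p>0$, and let $G$ be any group. If
$m\geq0$, $k\geq1$ and $p\nmid k$, then
\begin{equation}\label{fac}
\Phi^{p^mk}=\Phi^{p^m}\circ\Phi^k.
\end{equation}
Moreover, if $V$ is a finite-dimensional $FG$-module and the $B_r$ are
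determined by \eqref{dec}, then
\begin{equation}\label{witt}
\sum_{j=0}^{m}p^jB_{p^jk}^{\,p^{m-j}}=L^k(V^{p^m}).
\end{equation}
\end{theorem}

\begin{proof}
We prove \eqref{fac} by induction on $k$, the case $k=1$ being trivial. Write
$k=n\ell$ with $\ell$ prime, so that $\ell\neq p$. If $\ell\mid n$ then
$\Phi^{p^mk}$ and $\Phi^k$ are both zero, by Proposition \ref{prime}. If
$\ell\nmid n$, the same proposition and the inductive hypothesis give
\[
\Phi^{p^mk}=\Phi^{p^mn}\circ\Phi^\ell
=\Phi^{p^m}\circ\Phi^n\circ\Phi^\ell=\Phi^{p^m}\circ\Phi^k.
\]

Let $w_m$ denote the left-hand side of \eqref{witt}. We expand
$p^mL^{p^mk}(V)$ in two ways. By \eqref{dec} and \eqref{res},
\[
p^mL^{p^mk}(V)
=\sum_{j=0}^{m}p^j\sum_{i=0}^{m-j}\Phi^{p^i}\bigl(B_{p^jk}^{\,p^{m-j-i}}\bigr)
=\sum_{i=0}^{m}\Phi^{p^i}(w_{m-i}).
\]
By \eqref{res} and \eqref{fac},
\[
p^mL^{p^mk}(V)
=\sum_{i=0}^{m}\Phi^{p^i}\Bigl(\frac1k\sum_{e\mid k}\Phi^e(V^{p^{m-i}k/e})\Bigr)
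=\sum_{i=0}^{m}\Phi^{p^i}\bigl(L^k(V^{p^{m-i}})\bigr).
\]
By induction on $m$, the terms with $i>0$ in the two final sums agree. So
the terms with $i=0$ agree too, and this is \eqref{witt}.
\end{proof}

The case $n=1$ in the proof of Proposition \ref{prime} recovers, for prime
index, Bryant's description of Lie resolvents as signed Adams operations
[4, Corollary 6.2]. Conversely, the proposition can be deduced from
Theorem \ref{main} and the results of [4], so it is only the proof for which
we claim novelty.

The Decomposition Theorem asserts that the $B_r$ are realised by submodules
of $L(V)$ which are direct summands of tensor powers, and that \eqref{dec}
is an internal direct sum. We have not reproved that separate result. The
argument above shows that the Factorisation Theorem can be proved without it.

\section*{References}

\begin{enumerate}
\item D. J. Benson, ``Lambda and psi operations on Green rings'',
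\emph{J. Algebra} {\bf 87} (1984), 360--367.
\item N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3},
Springer, Berlin, 1989.
\item R. M. Bryant, ``Free Lie algebras and formal power series'',
\emph{J. Algebra} {\bf 253} (2002), 167--188.
\item R. M. Bryant, ``Free Lie algebras and Adams operations'',
\emph{J. London Math. Soc. (2)} {\bf 68} (2003), 355--370.
\item R. M. Bryant, ``Modular Lie representations of finite groups'',
\emph{J. Austral. Math. Soc.} {\bf 77} (2004), 401--423.
\item R. M. Bryant and M. Johnson, ``Lie powers and Witt vectors'',
\emph{J. Algebraic Combin.} {\bf 28} (2008), 169--187.
\item R. M. Bryant and M. Schocker, ``The decomposition of Lie powers'',
\emph{Proc. London Math. Soc. (3)} {\bf 93} (2006), 175--196.
\item R. M. Bryant and M. Schocker, ``Factorisation of Lie resolvents'',
\emph{J. Pure Appl. Algebra} {\bf 208} (2007), 993--1002. Numbering as in
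\texttt{arXiv:math/0506104}.
\item K. Erdmann and M. Schocker, ``Modular Lie powers and the Solomon
descent algebra'', \emph{Math. Z.} {\bf 253} (2006), 295--313.
\item J. Li, F. Lei and J. Wu, ``Module structure on Lie powers and natural
coalgebra-split sub Hopf algebras of tensor algebras'',
\texttt{arXiv:1002.0434}.
\end{enumerate}

\end{document}
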